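\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{The $L^p$-conjecture for Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudzik, Kami\'nska and Musielak proved in 1985 that an Orlicz space over a locally compact abelian group is closed under convolution only if it is contained in $L^1$. We show that this fails for general locally compact groups, and we characterize the groups for which it fails. Among almost connected groups, these are exactly the noncompact ones with compact amenable radical. On semisimple groups of real rank one, we determine which logarithmic perturbations of $L^p$ are algebras. The thresholds we find cannot be lowered on any noncompact group, which sharpens Saeki's solution of the $L^p$-conjecture.
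\end{abstract}

\maketitle

Convolution makes $L^1(G)$ a Banach algebra for every locally compact group $G$, and it is an old problem to decide which other classical function spaces share this property. For Lebesgue spaces, the answer was predicted by the $L^p$-conjecture of \.Zelazko and Rajagopalan: if $1<p<\infty$ and $L^p(G)$ is closed under convolution, then $G$ is compact. After three decades of partial results, S. Saeki proved this for all groups \cite{S}.

The corresponding problem for Orlicz spaces goes back to H. Hudzik, A. Kami\'nska and J. Musielak (\cite[Theorem 2]{HKM}, see also \cite{KM}). For an abelian group $G$ and a Young function $\Phi$ satisfying the $\Delta_2$-condition, they showed that
\begin{equation}\tag{$*$}
L^\Phi(G)*L^\Phi(G)\subseteq L^\Phi(G)\quad\Longleftrightarrow\quad L^\Phi(G)\subseteq L^1(G).
\end{equation}
The inclusion on the right holds only for trivial reasons: either $G$ is compact or $\lim_{x\to0}\Phi(x)/x>0$. Thus the validity of $(*)$ on all locally compact groups is the Orlicz version of the $L^p$-conjecture. I. Akbarbaglu and S. Maghsoudi extended the abelian result to amenable groups \cite{AM}. There are Baire category refinements for Calder\'on--Lozanovski\u{\i} spaces \cite{AGMS}, and versions for hypergroups \cite{BKT}, \cite{LLZ}; the last paper surveys the subject. To our knowledge, the general case has remained open.

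The closest results in the opposite direction come from the Kunze--Stein phenomenon \cite{KS}, \cite{C1}. As noted in \cite[Remark 3.12]{AGMS}, it shows that amenability matters when one Orlicz space acts on \emph{another} one. Moreover, by a theorem of Cowling, Meda and Setti (see \cite{C2}), the Lorentz spaces $L^{p,1}(G)$, $1<p<2$, are algebras on semisimple groups of real rank one. These are not Orlicz spaces: the Orlicz space with the same fundamental function is $L^p(G)$, which Saeki's theorem excludes.

We prove that $(*)$ is false. For $p>1$ and $\alpha\geq0$, consider the Orlicz space
$$X_{p,\alpha}(G)=\Big\{f:\int_G|f|^p\log^\alpha\Big(e+\frac1{|f|}\Big)<\infty\Big\}.$$
On $SL(2,\R)$, and on every connected semisimple Lie group of real rank one with finite center, it is an algebra if and only if
$$1<p<2\ \text{ and }\ \alpha>p-1,\qquad\text{or}\qquad p=2\ \text{ and }\ \alpha>3$$
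(Theorem \ref{T:rank one}). These restrictions are necessary on \emph{every} noncompact group. In fact, Theorem \ref{T:series} gives a sharp necessary condition for an arbitrary Young function, and it contains Saeki's theorem as a special case. Theorem \ref{T:char} characterizes the locally compact groups on which $(*)$ fails by a convolution inequality for pairs of sets. For almost connected groups, this becomes a structural condition: $(*)$ fails exactly when $G$ is noncompact and all its closed amenable normal subgroups are compact (Theorem \ref{T:connected}). These groups even carry symmetric Orlicz algebras, although their group algebras are not symmetric.

Our construction rests on an idea of S. \"Oztop and E. Samei \cite{OS}. They obtain twisted Orlicz algebras from a weight on $G$ whose 2-coboundary is dominated by a sum $u(s)+v(t)$. This splits a convolution into two terms, in each of which one factor acts on the other as a module. In our problem there is no weight on $G$. Instead, we regard $\Phi(x)/x^p$ as a weight on the multiplicative semigroup of \emph{values} of the functions, and we impose their condition on its coboundary. The Kunze--Stein phenomenon then supplies the module action. Our proof of symmetry also follows \cite{OS} in passing through a differential norm inequality.

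Throughout, the multiplication of a Banach algebra is only required to be bounded. The letters $c$ and $C$ denote positive constants which may change from line to line, and $\asymp$ denotes equality up to such constants.

\section{Preliminaries}

We write $|A|$ for the left Haar measure of $A\subseteq G$ and $\lambda$ for the left regular representation on $L^2(G)$. We put $\check f(s)=f(s^{-1})$ and $p'=p/(p-1)$. If $G$ is noncompact, then a compact set has arbitrarily many pairwise disjoint left translates, and likewise right translates. We use this without further comment.

\subsection{Orlicz spaces}

We refer to \cite{RR} for the facts collected here. A \emph{Young function} is a convex function $\Phi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The Orlicz space $L^\Phi(G)$ is the Banach space of measurable functions with finite Luxemburg norm
$$\|f\|_\Phi=\inf\Big\{k>0:\int_G\Phi(|f|/k)\le1\Big\}.$$
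For $t>0$, put
$$\ph(t)=1/\Phi^{-1}(1/t),\qquad \ep(t)=\ph(t)/t.$$
Then $\ph$ is increasing and $\ep$ is nonincreasing. For $0<|A|<\infty$, we have
\begin{equation}\label{E:fund}
\|1_A\|_\Phi=\ph(|A|),\qquad \int_A|f|\le\frac{\|f\|_\Phi}{\ep(|A|)},
\end{equation}
the second relation being Jensen's inequality. If $G$ is unimodular, then $\|\check f\|_\Phi=\|f\|_\Phi$, and both $\|f*g\|_\Phi$ and $\|g*f\|_\Phi$ are at most $\|f\|_1\|g\|_\Phi$.

\begin{defn}
We call $L^\Phi(G)$ an \textbf{Orlicz algebra} if $|f|*|g|\in L^\Phi(G)$ for all $f,g\in L^\Phi(G)$. An Orlicz algebra is \textbf{large} if it is not contained in $L^1(G)$.
\end{defn}

For an Orlicz algebra, there is $\kappa\geq1$ such that
\begin{equation}\label{E:kappa}
\|f*g\|_\Phi\le\kappa\|f\|_\Phi\|g\|_\Phi.
\end{equation}
Otherwise, we could find $f_n,g_n\geq0$ of norm at most $2^{-n}$ with $\|f_n*g_n\|_\Phi\geq n$, and $(\sum f_n)*(\sum g_n)$ would not be in $L^\Phi(G)$. By \eqref{E:fund} and the closed graph theorem, $L^\Phi(G)\not\subseteq L^1(G)$ if and only if $G$ is noncompact and
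$$\lim_{t\to\infty}\ep(t)=\lim_{x\to0}\Phi(x)/x=0.$$

\subsection{Weights and 2-coboundaries}

Our weights are defined on $\N_0=\{0,1,2,\dots\}$, where $n$ stands for the value $2^{-n}$.

\begin{defn}
A \textbf{weight} is a nondecreasing function $\om:\N_0\to(0,\infty)$ such that $\om(n)^{1/n}\to1$ and the \textbf{2-coboundary}
$$\Om(m,n)=\frac{\om(m+n)}{\om(m)\om(n)}$$
is bounded. It is \textbf{weakly subadditive} if $\om(m+n)\le C(\om(m)+\om(n))$.
\end{defn}

\begin{lem}\label{L:Young}
Let $p>1$, let $\om$ be a weight, and put $n(x)=\lfloor\log_2^+(1/x)\rfloor$. There is a Young function $\Phi=\Phi_{p,\om}$ such that $\Phi(1)=1$, $\Phi(x)/x^p$ is nonincreasing, and $\Phi(x)\asymp x^p\om(n(x))$.
\end{lem}

\begin{proof}
Let $\psi_0(x)=x^{p-1}\om(n(x))$ and $\psi(x)=\sup_{0<s\le1}\psi_0(sx)$. Since $n(sx)\le n(s)+1+n(x)$ and $\om$ grows subexponentially,
$$\psi_0(sx)\le Cs^{p-1}\om(n(s)+1)\psi_0(x)\le C\psi_0(x)\qquad(0<s\le1).$$
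Hence $\psi\asymp\psi_0$. Also, $\psi$ is nondecreasing and $\psi(x)/x^{p-1}$ is nonincreasing. Therefore $\int_0^x\psi$ is convex and lies between $x\psi(x)/p$ and $x\psi(x)$, and its quotient by $x^p$ is nonincreasing. We take $\Phi$ to be a suitable multiple of it.
\end{proof}

The function $\Phi=\Phi_{p,\om}$ is an $N$-function satisfying the $\Delta_2$-condition. If $\om(n)=(1+n)^\alpha$, then $L^\Phi(G)=X_{p,\alpha}(G)$. We record two consequences of the lemma:
\begin{gather}
\Phi(2^{-m-n})\le C\,\Om(m,n)\Phi(2^{-m})\Phi(2^{-n})\qquad(m,n\in\N_0),\label{E:cob}\\
\int_G\Phi(|h|)\le\mu\quad\Longrightarrow\quad\|h\|_\Phi\le\max\{\mu,\mu^{1/p}\}.\label{E:modular}
\end{gather}

\section{Construction of Orlicz algebras}\label{S:construction}

In this section, $G$ is unimodular, $1<p\le2$, $\om$ is a weight, and $\Phi=\Phi_{p,\om}$. We call a function $f$ \emph{dyadic} if its nonzero values are integer powers of $2$ and $\int_G\Phi(f)\le1$. Since $\Phi(x)\geq x^2$ on $[0,1]$, a dyadic function satisfies
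\begin{equation}\label{E:level}
|\{f=2^{-n}\}|\le4^n\qquad(n\in\N_0).
\end{equation}

We first split a convolution according to which factor takes the larger value.

\begin{lem}\label{L:split}
Let $\gamma_m>0$ satisfy $\sum_{m\geq0}\gamma_m^{1/(p-1)}<\infty$. Suppose that
\begin{equation}\label{E:test}
\int_G\Phi(2^{-m}1_A*g)\le\gamma_m\Phi(2^{-m})|A|
\end{equation}
whenever $m\in\N_0$, $|A|\le4^m$, and $g\le2^{-m}$ is dyadic. Then $L^\Phi(G)$ is an Orlicz algebra.
\end{lem}

\begin{proof}
If $\|f\|_\Phi\le1/2$, then there is a dyadic function between $|f|$ and $2|f|$. So it suffices to consider dyadic $f$ and $g$. Put
$$f^\sharp=f1_{\{f>1\}},\quad f_m=f1_{\{f\le2^{-m}\}},\quad A_m=\{f=2^{-m}\},\quad a_m=\Phi(2^{-m})|A_m|,$$
and define $g^\sharp,g_m,B_m,b_m$ from $g$ in the same way. Then
$$f*g\le f^\sharp*g+f*g^\sharp+\sum_{m\geq0}2^{-m}1_{A_m}*g_m+\sum_{m\geq0}2^{-m}f_m*1_{B_m}.$$
By \eqref{E:level}, the hypothesis applies to each term of the first sum. After the reflection $h\mapsto\check h$, it applies to the second sum as well. The sequences $(\gamma_m)$, $(a_m)$ and $(b_m)$ are bounded, so \eqref{E:modular} gives
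\begin{equation}\label{E:split}
\|f*g\|_\Phi\le\|f^\sharp\|_1+\|g^\sharp\|_1+C\sum_{m\geq0}\gamma_m^{1/p}\big(a_m^{1/p}+b_m^{1/p}\big).
\end{equation}
The first two terms are at most $1$, because $\Phi(x)\geq x$ for $x\geq1$. As $\sum a_m\le1$ and $\sum b_m\le1$, H\"older's inequality bounds the last sum by $2(\sum\gamma_m^{1/(p-1)})^{1/p'}$.
\end{proof}

To verify \eqref{E:test}, we use the modular form of Orlicz's interpolation theorem. The argument is due to Peetre \cite{Pe}. We include it because the linear dependence on $M$ is essential.

\begin{lem}\label{L:interp}
Suppose that $M\geq|A|$ and $\|1_A*g\|_p^p\le M\|g\|_p^p$ for all $g\in L^p(G)$. Then
$$\int_G\Phi(1_A*g)\le8M\int_G\Phi(g)\qquad(g\geq0).$$
\end{lem}

\begin{proof}
For $s>0$, let $\Phi_s(x)=\min\{x^p,sx\}$. Then $\Phi_s(x+y)\le4(x^p+sy)$. Write $g=g'+g''$, where $g'=g1_{\{g^{p-1}\le s\}}$. We obtain
$$\int_G\Phi_s(1_A*g)\le4M\big(\|g'\|_p^p+s\|g''\|_1\big)=4M\int_G\Phi_s(g).$$
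Now define $\vartheta$ by $\vartheta(x^{p-1})=\Phi(x)/x$. It is nondecreasing and $\vartheta(y)/y$ is nonincreasing, so its least concave majorant is at most $2\vartheta$. Like every nonnegative concave function on $(0,\infty)$, this majorant has the form $a+by+\int\min\{y,s\}\,d\nu(s)$ with $a,b\geq0$ and $\nu$ a positive measure. Thus
$$\Phi(x)\le ax+bx^p+\int\Phi_s(x)\,d\nu(s)\le2\Phi(x),$$
and the lemma follows by integration.
\end{proof}

We can now state our counterpart of the criterion of \"Oztop and Samei.

\begin{thm}\label{T:criterion}
Let $\ell:\N_0\to[1,\infty)$ satisfy
\begin{equation}\label{E:KS}
\|1_A*g\|_p^p\le\ell(n)\,|A|\,\|g\|_p^p\qquad(|A|\le4^n,\ g\in L^p(G)).
\end{equation}
Suppose that there is a nonincreasing function $u$ on $\N_0$ with
$$\Om(m,n)\le u(m)+u(n)\qquad\text{and}\qquad\sum_{n\geq0}\big(\ell(n)u(n)\big)^{1/(p-1)}<\infty.$$
Then $L^\Phi(G)$ is an Orlicz algebra. It is large if $G$ is noncompact.
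\end{thm}

\begin{proof}
Let $|A|\le4^m$, and let $g\le2^{-m}$ be dyadic. For $n\geq m$ we have $\Om(m,n)\le2u(m)$. Hence $\Phi(2^{-m}g)\le Cu(m)\Phi(2^{-m})\Phi(g)$ by \eqref{E:cob}. Applying Lemma \ref{L:interp} to $2^{-m}g$ with $M=\ell(m)|A|$, we get \eqref{E:test} with $\gamma_m=C\ell(m)u(m)$, so Lemma \ref{L:split} applies. The last statement holds because $\Phi(x)/x\to0$ as $x\to0$.
\end{proof}

\section{Groups admitting large Orlicz algebras}

We now start from an arbitrary large Orlicz algebra and find the restrictions it imposes, first on $G$ and then on $\Phi$.

\subsection{The exponent}

\begin{prop}\label{P:exponent}
Let $L^\Phi(G)$ be a large Orlicz algebra. Then:\\
$(i)$ $G$ is unimodular, and $\ph(st)\le C\ph(s)\ph(t)$ for $s,t\geq1$;\\
$(ii)$ $\|f*g\|_2\le2\kappa\|f\|_\Phi\|g\|_2$ for $f\in L^\Phi(G)$ and $g\in L^2(G)$;\\
$(iii)$ there is $p\in(1,2]$ such that $\ph(t)\geq ct^{1/p}$ for $t\geq1$ and $\ph(t)=t^{1/p+o(1)}$ as $t\to\infty$.
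\end{prop}

We call $p$ the \textbf{exponent} of the algebra. Equivalently, $\Phi(x)=x^{p+o(1)}$ as $x\to0$.

\begin{proof}
(i) Let $A$ and $B$ be compact sets of positive measure. The function $1_A*1_B$ is supported in $AB$ and has integral $|A||B|$. By \eqref{E:fund} and \eqref{E:kappa},
\begin{equation}\label{E:product}
\ep(|AB|)\le\kappa\,\ep(|A|)\,\ep(|B|).
\end{equation}
Fix a compact neighborhood $U$ of the identity. Taking $A=Ux^{-1}$ and $B=xU$, we see that $\ep(|Ux^{-1}|)$ is bounded below as $x$ ranges over $G$. Hence $|Ux^{-1}|$ is bounded, and $G$ is unimodular.

Given $s,t\geq1$, let $A$ be a disjoint union of $\lceil s/|U|\rceil$ left translates of $U$, and let $B$ be a disjoint union of $\lceil t/|U|\rceil$ right translates. Then $|A|\geq s$, $|B|\geq t$, and $|AB|\le C_1st$ for a constant $C_1\geq1$. Therefore
$$\ep(st)\le C_1\ep(C_1st)\le C_1\kappa\,\ep(s)\ep(t).$$

(ii) Suppose first that $f=\check f\geq0$ is bounded and compactly supported. For $g\in C_c(G)$, the function $\langle\lambda(\cdot)g,g\rangle$ is bounded and compactly supported. By \eqref{E:fund},
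$$|\langle\lambda(f)^ng,g\rangle|\le C_g\|f^{*n}\|_\Phi\le C_g(\kappa\|f\|_\Phi)^n.$$
So the spectral measure of the self-adjoint operator $\lambda(f)$ at $g$ is supported in $[-\kappa\|f\|_\Phi,\kappa\|f\|_\Phi]$. By density, $\|\lambda(f)\|\le\kappa\|f\|_\Phi$. For general $f$, we apply this to truncations of $|f|+|\check f|$ and use monotone convergence.

(iii) By (i), $C_2\ph$ is submultiplicative on $[1,\infty)$ for some $C_2$. Fekete's lemma gives
$$\theta:=\lim_{t\to\infty}\frac{\log\ph(t)}{\log t}=\inf_{t>1}\frac{\log(C_2\ph(t))}{\log t}.$$
Thus $C_2\ph(t)\geq t^\theta$, and $\theta<1$ because $\ep(t)\to0$. If $A$ is a disjoint union of $n$ left translates of $U$, then $\|1_A*1_U\|_2^2\geq n\|1_U*1_U\|_2^2$. By (ii), $\ph(n|U|)\geq cn^{1/2}$, so $\theta\geq1/2$. Put $p=1/\theta$.
\end{proof}

\begin{cor}\label{C:amenable}
If $G$ has a noncompact closed amenable subgroup $N$ with open normalizer, then $G$ has no large Orlicz algebra.
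\end{cor}

\begin{proof}
Let $H$ be the normalizer, and let $U\subseteq H$ be a compact neighborhood of the identity. Let $A$ be a disjoint union of $n$ left translates of $U$ by elements of $N$. As $N$ is amenable, $\lambda_{H/N}$ is weakly contained in $\lambda_H$. Therefore
$$\|\lambda(1_A)\|\geq\|\lambda_{H/N}(1_A)\|=n\|\lambda_{H/N}(1_U)\|.$$
For a large Orlicz algebra, Proposition \ref{P:exponent}(ii) would give $\|\lambda(1_A)\|\le2\kappa\ph(n|U|)=o(n)$.
\end{proof}

\subsection{The characterization}

The next theorem says that $(*)$ fails exactly when the inclusion $L^q*L^q\subseteq L^q$ holds for characteristic functions up to the coboundary of a weight.

\begin{thm}\label{T:char}
For a noncompact locally compact group $G$, the following are equivalent:\\
$(i)$ $G$ has a large Orlicz algebra;\\
$(ii)$ there are $q>1$, $C>0$ and a weight $\om$ such that, for all $m,n\in\N_0$,
\begin{equation}\label{E:char}
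\|1_A*1_B\|_q^q\le C\,\frac{\om(m)\om(n)}{\om(m+n)}\,|A||B|\qquad(|A|\le4^m,\ |B|\le4^n).
\end{equation}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Let $p$ be the exponent, fix $1<q<r<p$, and put
$$w(n)=\big(4^{-n/p}\ph(4^n)\big)^r.$$
By Proposition \ref{P:exponent}, $w\geq c$, $w(n)^{1/n}\to1$, and $w(m+n)\le Cw(m)w(n)$. We first prove \eqref{E:char} with $w$ in place of $\om$.

Let $s=4^m$ and $t=4^n$. By inner regularity, we may assume that $A$ and $B$ are compact and of positive measure. Replacing $A$ by a disjoint union of left translates, and $B$ by a disjoint union of right translates, does not decrease $\|1_A*1_B\|_q^q/(|A||B|)$, since $x\mapsto x^q$ is superadditive. So we may also assume that $s/2\le|A|\le s$ and $t/2\le|B|\le t$. Put
$$h=1_A*1_B,\qquad\mu(y)=|\{h>y\}|,\qquad E=\frac{\ph(s)\ph(t)}{\ph(st)}\geq c.$$
We claim that
\begin{equation}\label{E:weak}
\mu(y)\le CE^r\,st\,y^{-r}\qquad(y\geq1).
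\end{equation}
Write $\mu=\mu(y)$, and note that $\mu\le\|h\|_1\le st$. If $0<\mu<1$, then $y\le\|h\|_\infty\le(st)^{1/2}$, and \eqref{E:weak} holds because $r<2$. If $\mu\geq1$, then Proposition \ref{P:exponent} gives
$$y\ph(\mu)\le\|h\|_\Phi\le\kappa E\ph(st)\le CE\ph(\mu)\ph(st/\mu)\le CE\ph(\mu)(st/\mu)^{1/r},$$
which again yields \eqref{E:weak}. Consequently,
$$\|h\|_q^q\le\|h\|_1+q\int_1^\infty y^{q-1}\mu(y)\,dy\le CE^r|A||B|.$$
Since $E^r=w(m)w(n)/w(m+n)$, this is the desired estimate.

Now let $\om(n)=\inf_{k\geq n}w(k)$, which is a weight. If $|A|\le4^m$ and $|B|\le4^n$, then for all $j\geq m$ and $k\geq n$,
$$\om(m+n)\|1_A*1_B\|_q^q\le w(j+k)\|1_A*1_B\|_q^q\le Cw(j)w(k)|A||B|.$$
Taking the infimum over $j$ and $k$, we obtain \eqref{E:char}.

(ii)$\Rightarrow$(i). Let $U$ be a compact neighborhood of the identity, and take $A=Ux^{-1}$ and $B=xU$. Then $1_A*1_B=D\,1_U*1_U$, where $D=|A|/|U|$. Since $\om(m)\le\om(m+n)$ and $n$ can be kept fixed, \eqref{E:char} gives $D^q\le CD$ for all $x\in G$. So $G$ is unimodular.

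Fix $1<p<\min\{q,2\}$. Let $\sigma(n)=(1+n)^2\om(n)$ and $\Phi=\Phi_{p,\sigma}$. We claim that every bounded sequence $t_n\geq0$ satisfies
\begin{equation}\label{E:pointwise}
\Phi\Big(\sum_{n\geq0}2^{-n}t_n\Big)\le C\sum_{n\geq0}\Phi(2^{-n})(t_n+t_n^q).
\end{equation}
Let $y=\sum2^{-n}t_n>0$. If the terms with $2^{-n}\geq y$ contribute at least $y/2$, then $\Phi(y)\le2\sum\Phi(2^{-n})t_n$, because $\Phi(x)/x$ is nondecreasing. Otherwise, put $\delta=1-p/q$. The sum of $(2^ny)^{-\delta}$ over all $n$ with $2^ny>1$ is bounded independently of $y$. Hence one such $n$ satisfies $2^{-n}t_n\geq cy(2^ny)^{-\delta}$, that is, $t_n^q\geq c(2^ny)^p$. Then
$$\Phi(y)\le(2^ny)^p\Phi(2^{-n})\le C\Phi(2^{-n})t_n^q,$$
which proves the claim.

Let $|A|\le4^m$, and let $g=\sum_{n\geq m}2^{-n}1_{B_n}$ be dyadic, with $B_n=\{g=2^{-n}\}$. Let $\Om$ be the coboundary of $\om$. For $n\geq m$, the coboundary of $\sigma$ at $(m,n)$ is at most $4(1+m)^{-2}\Om(m,n)$. We apply \eqref{E:pointwise}, then \eqref{E:level}, \eqref{E:char} and the boundedness of $\Om$, and finally \eqref{E:cob} for $\sigma$:
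\begin{align*}
\int_G\Phi(2^{-m}1_A*g)&\le C\sum_{n\geq m}\Phi(2^{-m-n})\big(|A||B_n|+\|1_A*1_{B_n}\|_q^q\big)\\
&\le C\sum_{n\geq m}\frac{\Phi(2^{-m-n})}{\Om(m,n)}|A||B_n|\\
&\le C(1+m)^{-2}\Phi(2^{-m})|A|\int_G\Phi(g).
\end{align*}
By Lemma \ref{L:split}, $L^\Phi(G)$ is an Orlicz algebra. It is large since $\Phi(x)/x\to0$ as $x\to0$.
\end{proof}

\subsection{A sharp form of Saeki's theorem}

A large Orlicz algebra of exponent $p$ must differ from $L^p(G)$ by a definite amount, which we now determine. The proof uses the functions $z^{\tau}$, with $\tau$ a word length. These are the classical test functions relating volume growth to the spectrum.

\begin{thm}\label{T:series}
Let $L^\Phi(G)$ be a large Orlicz algebra of exponent $p$, and put $\om_\Phi(k)=2^{kp}\Phi(2^{-k})$. Then
$$\sum_{k\geq0}\om_\Phi(k)^{-1/(p-1)}<\infty.$$
If $p=2$, then moreover $\sum_{k\geq0}k^2/\om_\Phi(k)<\infty$.
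\end{thm}

\begin{proof}
\emph{Step 1: growth.} Choose a compact symmetric neighborhood $V$ of the identity with $\kappa\ep(|V|)\le1/2$, and put $v_n=|V^n|$ for $n\geq1$. By \eqref{E:product}, $\ep(v_{n+1})\le\ep(v_n)/2$, and so $v_{n+1}\geq2v_n$. The set $V^2$ is covered by finitely many left translates of $V$, and $v_11_{V^{m+n}}\le1_{V^{m+1}}*1_{V^{n+1}}$. Hence there is $C_0$ with
$$v_{n+1}\le C_0v_n,\qquad v_{m+n}\le C_0v_mv_n.$$
By Fekete's lemma, $b=\lim v_n^{1/n}\geq2$ exists and $b^n\le C_0v_n$.

Let $V^0=\{e\}$ and $\tau(x)=\inf\{n\geq0:x\in V^n\}\in\N_0\cup\{\infty\}$. For $0<z<1$, put
$$g_z=z^\tau=(1-z)\sum_{j\geq0}z^j1_{V^j}.$$
In the next two steps, $f=\sum_{n=1}^{N}a_n1_{V^n}$ with $a_n\geq0$.

\emph{Step 2.} We show that
\begin{equation}\label{E:radial}
\sum_na_nv_n^{1/p}\le C\|f\|_\Phi.
\end{equation}
Let $z<b^{-1/p'}$. Since $1/\ep(v_j)=b^{j/p'+o(j)}$, \eqref{E:fund} shows that $h\mapsto\int_Ghg_z$ is bounded on $L^\Phi(G)$. As $g_z(xy)\geq g_z(x)g_z(y)$, we have
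$$\Big(\int_Gfg_z\Big)^j\le\int_Gf^{*j}g_z\le C_z(\kappa\|f\|_\Phi)^j\qquad(j\geq1).$$
Taking $j$th roots removes $C_z$, so that $\sum a_nv_nz^n\le\int_Gfg_z\le\kappa\|f\|_\Phi$. We let $z\uparrow b^{-1/p'}$ and use $b^n\le C_0v_n$ to get \eqref{E:radial}.

\emph{Step 3.} We show that, if $p=2$, then
\begin{equation}\label{E:radial2}
\sum_nn\,a_nv_n^{1/2}\le C\|f\|_\Phi.
\end{equation}
Suppose that $N<\tau(x)=m<\infty$ and $1\le k<n\le N$. Write $x=yx'$ with $y\in V^{n-k}$ and $x'\in V^{m-n+k}$. Every $s\in yV^k$ satisfies $s\in V^n$ and $s^{-1}x\in V^{m-n+2k}$. Hence $(1_{V^n}*1_{V^{m-n+2k}})(x)\geq v_k$. It follows that $f*g_z\geq\Lambda(z)g_z$ outside $V^N$, where
$$\Lambda(z)=(1-z)\sum_na_n\sum_{k=1}^{n-1}z^{2k-n}v_k.$$
The norm $\|g_z\|_2$ is finite for $z<b^{-1/2}$. It tends to infinity as $z\uparrow b^{-1/2}$, because $b^n\le C_0v_n$, while $\|g_z1_{V^N}\|_2$ stays bounded. Therefore $\|\lambda(f)\|\geq\Lambda(b^{-1/2})$. Pairing $k$ with $n-k$, we have
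$$z^{2k-n}v_k+z^{n-2k}v_{n-k}\geq2(v_kv_{n-k})^{1/2}\geq2(v_n/C_0)^{1/2}.$$
Thus $\|\lambda(f)\|\geq c\sum(n-1)a_nv_n^{1/2}$. Together with Proposition \ref{P:exponent}(ii) and \eqref{E:radial}, this gives \eqref{E:radial2}.

\emph{Step 4: duality.} Let $\beta_k\geq0$ be a finitely supported sequence with $\sum\om_\Phi(k)\beta_k^p\le1$. By the converse of H\"older's inequality, it suffices to bound $\sum\beta_k$, and also $\sum k\beta_k$ when $p=2$. Let
$$S=\{k:\beta_k\geq2^{-k/2}\text{ and }2^{kp/2}\geq v_1\}.$$
The indices outside $S$ contribute a bounded amount to both sums. For $k\in S$, let $n_k$ be the largest $n\geq1$ with $v_n\le(2^k\beta_k)^p$. Since $v_{n+1}\le C_0v_n$, we have $v_{n_k}^{1/p}\geq c2^k\beta_k$ and $n_k\geq ck$. The function $f=\sum_{k\in S}2^{-k}1_{V^{n_k}}$ is pointwise at most twice its largest term, so
$$\int_G\Phi(f/2)\le\sum_{k\in S}\Phi(2^{-k})v_{n_k}\le1.$$
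Hence $\|f\|_\Phi\le2$, and the required bounds follow from \eqref{E:radial} and \eqref{E:radial2}.
\end{proof}

For $\Phi(x)=x^p$ we have $\om_\Phi=1$. So Proposition \ref{P:exponent} and Theorem \ref{T:series} contain the $L^p$-conjecture, which we have not used.

\section{Symmetry}

A Banach $*$-algebra is \emph{symmetric} if each element $a^*a$ has nonnegative spectrum. By the theorems of Pt\'ak and Shirali--Ford (see \cite{Pal}), this is equivalent to the inequality $r(a)^2\le r(a^*a)$ for the spectral radius. As in \cite{OS}, the splitting that produces our algebras also controls their spectral radius.

\begin{thm}\label{T:symmetry}
Let $G$ be noncompact and unimodular, and suppose that \eqref{E:KS} holds with $p=2$ and $\ell(n)=C(1+n)^d$, $d\geq0$. If $\alpha>d+1$, then $X_{2,\alpha}(G)$ is a symmetric Banach $*$-algebra under convolution and the involution $f^*(s)=\overline{f(s^{-1})}$.
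\end{thm}

\begin{proof}
Let $\om(n)=(1+n)^\alpha$ and $\Phi=\Phi_{2,\om}$. Theorem \ref{T:criterion} applies with $u=C/\om$, and its proof gives \eqref{E:split} with $\gamma_m=C(1+m)^{d-\alpha}$. For dyadic $f$, in the notation of Lemma \ref{L:split}, we have
$$\|f^\sharp\|_1\le\|f\|_2^2\le C,\qquad a_m\le C(1+m)^\alpha\|f\|_2^2.$$
Choose $0<\theta<1$ with $\alpha(1-\theta)-d>1+\theta$. By \eqref{E:split} and H\"older's inequality,
$$\|f*f\|_\Phi\le C\|f\|_2^\theta\Big(1+\sum_m(1+m)^{(d-\alpha+\theta\alpha)/2}a_m^{(1-\theta)/2}\Big)\le C\|f\|_2^\theta.$$
By rounding to dyadic functions and homogeneity,
$$\|f*f\|_\Phi\le C\|f\|_\Phi^{2-\theta}\|f\|_2^\theta\qquad(f\in L^\Phi(G)).$$
By Proposition \ref{P:exponent}(ii), $\lambda$ is a $*$-representation of $L^\Phi(G)$, and so $\|f^{*n}\|_2\le\|\lambda(f)\|^{n-1}\|f\|_2$. Applying the last display to $f^{*n}$ and taking $n$th roots, we get $r(f)\le\|\lambda(f)\|$. Hence
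$$r(f)^2\le\|\lambda(f^**f)\|=r(\lambda(f^**f))\le r(f^**f).\qedhere$$
\end{proof}

\section{Almost connected groups}

\subsection{Semisimple groups}

To apply Theorem \ref{T:criterion}, we need the Kunze--Stein phenomenon with a polynomial bound for $\ell$. The proof below is a scalar version of Cowling's argument \cite{C1}, which uses a chain of parabolic subgroups and the Plancherel formula. We only keep track of the constants, and any value of $d$ will do.

We use Herz's majorization principle (\cite{H}, \cite{C2}): if $f\geq0$ is integrable and $\pi$ is the quasi-regular representation associated with a closed subgroup, then $\|\lambda(f)\|\le\|\pi(f)\|$.

\begin{lem}\label{L:Cowling}
Let $G$ be a noncompact connected semisimple Lie group with finite center. There are $C,d>0$ such that
\begin{equation}\label{E:Cowling}
\|\lambda(f)\|^2\le C(1+n)^d\|f\|_1\qquad(0\le f\le1,\ \|f\|_1\le4^n).
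\end{equation}
\end{lem}

\begin{proof}
Let $G=K\exp(\mathfrak a)N$ be an Iwasawa decomposition, with projection $H:G\to\mathfrak a$, and let $k=\dim\mathfrak a$. Let $P_0\subset P_1\subset\dots\subset P_k=G$ be a maximal chain of standard parabolic subgroups. Let $\rho_j$ be the half-sum, with multiplicities, of the roots in the nilradical of $P_j$. Then $\rho_k=0$, and $\rho_0,\dots,\rho_{k-1}$ is a basis of $\mathfrak a^*$. Give each $G/P_j$ its $K$-invariant probability measure. The image of this measure under $s\in G$ has density $e^{-2\rho_j(H(s^{-1}u))}$ at $uP_j$, $u\in K$. The spherical principal series acts on functions on $Y=G/P_0$ by
$$(\pi_\nu(s)\xi)(uP_0)=e^{-(\rho_0+\nu)(H(s^{-1}u))}\xi(s^{-1}uP_0)\qquad(\nu\in\mathfrak a^*_\C).$$
Keeping only this series in Harish-Chandra's Plancherel formula \cite{HC}, we have
\begin{equation}\label{E:Plancherel}
\int_{\mathfrak a^*}\|\pi_{i\nu}(f)\|^2|\mathbf c(\nu)|^{-2}\,d\nu\le C\|f\|_2^2\le C\|f\|_1.
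\end{equation}
By the Gindikin--Karpelevich formula \cite[Chapter IV]{He}, $|\mathbf c(\nu)|^{-2}\geq c\prod\langle\beta,\nu\rangle^2$ on bounded sets, where $\beta$ runs over the indivisible positive roots.

Let $a$ be a strictly positive continuous probability density on $Y$. Let $a_j$ be the density of its image on $G/P_j$, viewed as a function on $Y$. Thus $a_j$ is the conditional expectation of $a$ given $G/P_j$, with $a_0=a$ and $a_k=1$. For $z\in\C^k$, put
$$a^{[z]}=\prod_{j=1}^k(a_{j-1}/a_j)^{1/2+z_j},\qquad\nu(z)=2\sum_{j=1}^kz_j(\rho_{j-1}-\rho_j).$$
Let $sa$ be the density of the image of $a$ under $s\in G$. The projections $Y\to G/P_j$ are equivariant, so $(sa)^{[z]}=\pi_{\nu(z)}(s)a^{[z]}$. Given a second such density $b$, consider the entire function
$$F(z)=\int_Gf(s)\int_Y(sa)^{[z]}\,b^{[-z]}\,dy\,ds.$$
Here we assume, as we may, that $f$ has compact support and $n\geq1$.

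Suppose that $|\operatorname{Re}z_j|\le1/2$ for all $j$. The modulus of the $j$th factor of $(sa)^{[z]}b^{[-z]}$ is then a weighted geometric mean of $(sa)_{j-1}/(sa)_j$ and $b_{j-1}/b_j$. It is a function on $G/P_{j-1}$ whose conditional expectation given $G/P_j$ is at most $1$. Integrating successively for $j=1,\dots,k$, we get $|F(z)|\le\|f\|_1$.

For $t\in\R^k$, both $a^{[it]}$ and $b^{[-it]}$ are unit vectors in $L^2(Y)$, so $|F(it)|\le\|\pi_{i\nu(t)}(f)\|$. Put $I=[-1/4,1/4]^k$. By \eqref{E:Plancherel}, there is a nonzero real polynomial $R$, depending only on $G$, with
$$\int_I|F(it)|^2R(t)^2\,dt\le C\|f\|_1.$$
Let $Q(t)$ be the Taylor polynomial of $F(it)$ at $0$ of total degree $n$. Cauchy's estimates give $|F(it)-Q(t)|\le2^{-n}\|f\|_1\le\|f\|_1^{1/2}$ on $I$. Hence $\int_I|Q|^2R^2\le C\|f\|_1$.

By Markov's inequality for derivatives of polynomials, $|Q|\geq\frac12\max_I|Q|$ on a subcube of $I$ of side $\delta=cn^{-2}$. Let $D=\deg R$. The integral of $R^2$ over any cube of side $\delta$ is at least $c\delta^{2D+k}$. Indeed, the top-degree part of $R(t_0+\delta\,\cdot)$ is $\delta^D$ times that of $R$, and all norms on the polynomials of degree at most $D$ are equivalent. We conclude that
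$$\langle\pi_0(f)a^{1/2},b^{1/2}\rangle^2=|Q(0)|^2\le Cn^{4D+2k}\|f\|_1.$$
As $\pi_0(f)$ preserves positivity, the supremum of the left side over $a$ and $b$ is $\|\pi_0(f)\|^2$. Herz's principle completes the proof.
\end{proof}

\subsection{Classification}

We can now decide the problem for all almost connected groups.

\begin{thm}\label{T:connected}
For a noncompact almost connected locally compact group $G$, the following are equivalent:\\
$(i)$ $G$ has a large Orlicz algebra;\\
$(ii)$ every closed amenable normal subgroup of $G$ is compact;\\
$(iii)$ there is $\alpha_0$ such that $X_{p,\alpha}(G)$ is a large Orlicz algebra for all $1<p\le2$ and $\alpha>\alpha_0$.\\
In this case, $X_{2,\alpha}(G)$ is symmetric for all sufficiently large $\alpha$.
\end{thm}

\begin{proof}
Clearly (iii) implies (i), and (i) implies (ii) by Corollary \ref{C:amenable}.

Assume (ii). By the Gleason--Yamabe theorem, the quotient of $G$ by some compact normal subgroup is a Lie group with finitely many components. Let $L$ be its identity component, and let $N$ be the preimage in $G$ of the center of $L/\operatorname{Rad}L$. Then $N$ is closed, normal and amenable, hence compact. The identity component $G_1$ of $G/N$ has finite index, and it is a noncompact semisimple Lie group with trivial center. In particular, $G$ is unimodular.

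The estimate \eqref{E:Cowling} passes from $G_1$ to $G/N$ by splitting $f$ along the finitely many cosets of $G_1$. It then passes to $G$ by Herz's principle, because averaging over $N$ preserves both $\|f\|_1$ and the bounds $0\le f\le1$. So \eqref{E:KS} holds on $G$ with $p=2$ and $\ell(n)=C(1+n)^d$. By Riesz--Thorin interpolation with $\|1_A*g\|_1\le|A|\|g\|_1$, it holds with the same $\ell$ for $1<p\le2$.

For $\alpha>d+1$, Theorem \ref{T:criterion} applies with $\om(n)=(1+n)^\alpha$ and $u=C/\om$. This proves (iii), and the last statement follows from Theorem \ref{T:symmetry}.
\end{proof}

These groups are nonamenable, so their group algebras $L^1(G)$ are not symmetric (see \cite{SW}).

\subsection{The case of real rank one}

In rank one, the sufficient condition of Theorem \ref{T:criterion} coincides with the necessary condition of Theorem \ref{T:series}. In particular, both theorems are sharp.

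\begin{thm}\label{T:rank one}
Let $G$ be a connected semisimple Lie group of real rank one with finite center. Let $p>1$, let $\om$ be a weakly subadditive weight, and let $\Phi=\Phi_{p,\om}$. Then $L^\Phi(G)$ is an Orlicz algebra if and only if
$$p<2\ \text{ and }\ \sum_n\om(n)^{-1/(p-1)}<\infty,\qquad\text{or}\qquad p=2\ \text{ and }\ \sum_n\frac{n^2}{\om(n)}<\infty.$$
\end{thm}

\begin{proof}
If $L^\Phi(G)$ is an algebra, then it is large, its exponent is $p$, and $\om_\Phi\asymp\om$. So necessity follows from Proposition \ref{P:exponent} and Theorem \ref{T:series}.

For the converse, weak subadditivity gives $\Om(m,n)\le u(m)+u(n)$ with $u=C/\om$. By Theorem \ref{T:criterion}, it suffices to prove \eqref{E:KS} with $\ell$ constant when $p<2$, and with $\ell(n)=C(1+n)^2$ when $p=2$. For $p<2$, this follows from the bounded inclusion $L^{p,1}(G)*L^p(G)\subseteq L^p(G)$ of Cowling, Meda and Setti \cite{C2}.

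For $p=2$, we use Ionescu's bounded inclusion $L^{2,1}(G)*L^{2,1}(G)\subseteq L^{2,\infty}(G)$ \cite[Theorem A]{I}. Together with the trivial bounds, it gives
\begin{equation}\label{E:Ionescu}
\langle1_A*1_B,1_E\rangle\le\min\big\{C(|A||B||E|)^{1/2},\ |A||B|,\ |A||E|\big\}.
\end{equation}
Let $g\geq0$ be a unit vector in $L^2(G)$, with decreasing rearrangement $g^\downarrow$. For $i\in\Z$, put $\beta_i=2^{i/2}g^\downarrow(2^i)$ and $B_i=\{g^\downarrow(2^{i+1})<g\le g^\downarrow(2^i)\}$. Then
$$g\le\sum_i\beta_i2^{-i/2}1_{B_i}\ \text{ a.e.},\qquad|B_i|\le2^{i+1},\qquad\sum_i\beta_i^2\le2.$$
Decompose a second unit vector $h\geq0$ in the same way, with coefficients $\eta_j$. If $|A|\le4^n$, then \eqref{E:Ionescu} and Young's inequality on $\Z$ yield
$$\langle1_A*g,h\rangle\le C|A|^{1/2}\sum_{i,j}\beta_i\eta_j\min\{1,2^{n-|i-j|/2}\}\le C(1+n)|A|^{1/2}.\qedhere$$
\end{proof}

\begin{exm}
On $G=SL(2,\R)$, the functions satisfying
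$$\int_G|f|^2\log^4\Big(e+\frac1{|f|}\Big)<\infty$$
form a Banach $*$-algebra under convolution, which is symmetric by Theorem \ref{T:symmetry} with $d=2$. It contains every bounded function in $L^r(G)$ for $r<2$. If the power $4$ is replaced by $3$, the resulting space is not an algebra on any noncompact group.
\end{exm}

\begin{rem}
A twisted convolution coming from a circle-valued 2-cocycle on $G$ is dominated pointwise by $|f|*|g|$. Hence each Orlicz algebra constructed here is also a twisted Orlicz algebra, in the sense of \cite{OS}, for every continuous cocycle of this kind. No weight on $G$ is needed.
\end{rem}

\end{document}
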